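\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of False Discovery Rate Control\\ under Independence within the Null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dwork, Su, and Zhang showed that if the true null $p$-values are independent, then every procedure compliant with the Benjamini--Hochberg critical values controls the generalized false discovery rate $\fdr_k$, for $k \ge 2$, up to an optimal factor $C_k$. This paper proves their theorem, with the same constant and the same assumptions, in about one page. Multiplying uniform $p$-values by a single independent gamma variable yields the constant $C_k$ directly at every sample size, and a union bound shows that $C_k$ is finite. No martingale, maximal inequality, or uniform integrability is needed. We also give a short proof of optimality and evaluate the constants, which Dwork, Su, and Zhang estimated by simulation. For instance, $C_2 = 2.4287\ldots$.
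\end{abstract}

\section{Introduction}
\label{sec:intro}

Studies that test thousands of hypotheses at once commonly measure their errors by the false discovery rate (FDR) and control it with the Benjamini--Hochberg procedure (BHq) \cite{bh}. The classical guarantees at the nominal level \cite{bh,by} restrict how the true null $p$-values may depend on the false null ones. They also concern a procedure that rejects precisely the smallest $p$-values. An analyst who must protect the privacy of the participants has to add noise, and may then reject one hypothesis while passing over another that has a smaller $p$-value.

Dwork, Su, and Zhang \cite{dsz} addressed both issues in their analysis of PrivateBHq, a differentially private version of BHq. Their main theorem \cite[Theorem 1]{dsz} bounds a generalized FDR for a large class of procedures and assumes nothing about the false nulls. In this paper, we give an elementary and self-contained proof of that theorem.

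The next two subsections state the theorem and compare the new proof with earlier work. Section~\ref{sec:proof} contains the complete proof, followed by a study of the constant. Section~\ref{sec:private} recovers the FDR guarantee for PrivateBHq, and Section~\ref{sec:discussion} closes with two remarks.

\subsection{Bounding the FDR of compliant procedures}

Consider $m$ hypotheses with $p$-values $p_1, \ldots, p_m$ and a nominal level $0 < q < 1$. A fixed set of $m_0$ hypotheses are true nulls, and each of their $p$-values satisfies $\P(p_i \le t) \le t$ for all $t \ge 0$. Put $\pi_0 = m_0/m$. A procedure outputs a random set of rejections, which may depend on other data and on external noise as well as on the $p$-values. Let $R$ count the rejections and $V$ the rejected true nulls. The error rate of interest, due to Sarkar \cite{sarkar} (see also \cite{sarkarguo}), is
\[
\fdr_k := \E \fdp_k, \qquad \fdp_k := \frac{V}{\max\{R, 1\}} \, \mathbf{1}_{V \ge k}.
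\]
The case $k = 1$ is the usual FDR. The two definitions below come from \cite{dsz}. The first is a special case of the self-consistency of Blanchard and Roquain \cite{br}.

\begin{definition}
A procedure is \emph{BHq-compliant} if every $p$-value that it rejects is at most $qR/m$.
\end{definition}

\begin{definition}
\emph{Independence within the null} (IWN) holds if the $m_0$ true null $p$-values are jointly independent.
\end{definition}

Throughout, $\xi_1, \xi_2, \ldots$ are independent exponential variables with mean 1, and
\[
T_j := \xi_1 + \cdots + \xi_j, \qquad C_k := \E\left[\sup_{j \ge k} \frac{j}{T_j}\right].
\]

\begin{theorem}[Dwork, Su, and Zhang]\label{thm:main}
Let $k \ge 2$. Under IWN, every BHq-compliant procedure has
\[
\fdr_k \le C_k \pi_0 q.
\]
The constant $C_k$ is finite, and $C_k \to 1$ as $k \to \infty$.
\end{theorem}

The step-up and step-down versions of BHq are both compliant, so the theorem covers them. The constant cannot be lowered.

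\begin{theorem}[Dwork, Su, and Zhang]\label{thm:optimal}
Let $k \ge 2$ and $C < C_k$. For every small enough $q$, and all $m$ large enough in terms of $q$, there are IWN $p$-values and a BHq-compliant procedure with $\fdr_k > Cq$.
\end{theorem}

\subsection{A shorter route to the optimal constant}

As observed in \cite{dsz}, a few lines reduce Theorem~\ref{thm:main} to a bound on
\[
C_k^{(n)} := \E\left[\max_{k \le j \le n} \frac{j}{n U_{(j)}}\right],
\]
where $U_{(1)} \le \cdots \le U_{(n)}$ are the order statistics of $n$ independent uniform variables on $(0,1)$. We keep this reduction. The substance of the theorem is that $C_k^{(n)} \le C_k < \infty$.

The original proof constructs a backward submartingale and first obtains a nonoptimal constant from Doob's $L \log L$ inequality. To reach $C_k$, it shows that $C_k^{(n)}$ is nondecreasing in $n$ \cite[Lemma 3.4]{dsz}. It then proves uniform integrability from the submartingale property and Doob's $L^2$ inequality, with a separate argument for $k = 2$ \cite[Lemmas 3.2 and 3.6]{dsz}, and identifies the limit by Vitali's theorem. We replace all of these steps with a union bound and the exact identity
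\begin{equation}\label{eq:identity}
C_k^{(n)} = \E\left[\max_{k \le j \le n} \frac{j}{T_j}\right].
\end{equation}
The right-hand side is the definition of $C_k$ with fewer terms in the maximum. Thus $C_k^{(n)} \le C_k$, and no limit has to be taken.

The ingredients have precedents. The representation of uniform order statistics by exponential sums is classical \cite{pyke65} and is also used in \cite{dsz}. What we exploit is the equally classical fact that the normalizing sum is \emph{independent} of the order statistics. The closest earlier argument is the proof of \cite[Lemma 3.4]{dsz}, which factors out an independent $U_{(n+1)}$ to compare the sample sizes $n$ and $n+1$. Factoring out a gamma variable instead reaches the limiting object at once. The union bound is a standard estimate, which Chi, Ramdas, and Wang \cite{crw} apply to ordered $p$-values in their study of the Simes test under negative dependence.

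We know of no proof of Theorem~\ref{thm:main} with the optimal constant other than the one in \cite{dsz}. Its precursor \cite{dsz15} obtains weaker constants, also by martingales. Su's FDR-linking theorem \cite{su} gives a short proof that $\fdr_1 \le q + q\log(1/q)$, but this bound is not linear in $q$ and does not imply Theorem~\ref{thm:main}.

\section{Proving FDR Control Using a Random Rescaling}
\label{sec:proof}

Section~\ref{sec:control} proves Theorem~\ref{thm:main} and depends on nothing that follows it. Section~\ref{sec:constant} treats the optimality and the value of $C_k$.

\subsection{Controlling $\fdr_k$}
\label{sec:control}

Write $n = m_0$. We may assume $n \ge k$, since otherwise $\fdp_k = 0$. For $x \in (0,\infty)^n$ with sorted entries $x_{(1)} \le \cdots \le x_{(n)}$, let
\[
h(x) := \max_{k \le j \le n} \frac{j}{x_{(j)}}.
\]
This function is nonincreasing in each coordinate, and $h(cx) = h(x)/c$ for $c > 0$.

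We begin with the reduction from \cite{dsz}. Let $p^0$ be the vector of true null $p$-values, whose entries are almost surely positive. If $V \ge k$, some rejected $p$-value is at least $p^0_{(V)}$, so compliance forces $p^0_{(V)} \le qR/m$. Hence
\[
\fdp_k \le \frac{q}{m}\, h(p^0).
\]
Let $U = (U_1, \ldots, U_n)$ have independent uniform entries on $(0,1)$. The quantile function $Q_i$ of $p_i^0$ satisfies $Q_i(u) \ge u$, and by IWN the vector $(Q_i(U_i))_{i \le n}$ has the law of $p^0$. Therefore $\E h(p^0) \le \E h(U)$, and
\[
\fdr_k \le \pi_0 q \cdot \frac{\E h(U)}{n}.
\]
The next two lemmas now give Theorem~\ref{thm:main}.

\begin{lemma}\label{lm:rescale}
For $n \ge k$, we have $\displaystyle \frac{\E h(U)}{n} = \E\left[\max_{k \le j \le n} \frac{j}{T_j}\right] \le C_k$.
\end{lemma}

\begin{proof}
Take $G$ independent of $U$ with density $g^n \e^{-g}/n!$ on $(0,\infty)$, so that $\E[1/G] = 1/n$. The vector $(U_{(1)}, \ldots, U_{(n)}, G)$ has density $g^n \e^{-g}$ on $\{0 < u_1 < \cdots < u_n < 1,\ g > 0\}$. The map $(u, g) \mapsto (gu, g)$ has Jacobian $g^n$, so the image vector has density $\e^{-t_{n+1}}$ on $\{0 < t_1 < \cdots < t_{n+1}\}$. This is the density of the partial sums, that is,
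\begin{equation}\label{eq:rep}
(G U_{(1)}, \ldots, G U_{(n)}, G) \overset{d}{=} (T_1, \ldots, T_n, T_{n+1}).
\end{equation}
By independence and the scaling property of $h$,
\[
\frac{\E h(U)}{n} = \E\left[\frac{h(U)}{G}\right] = \E h(GU) = \E\left[\max_{k \le j \le n} \frac{j}{T_j}\right]. \qedhere
\]
\end{proof}

\begin{lemma}\label{lm:finite}
We have $C_k \le 3\e$ for all $k \ge 2$, and $C_k \to 1$ as $k \to \infty$.
\end{lemma}

\begin{proof}
The density of $T_j$ is at most $t^{j-1}/(j-1)!$, so $\P(T_j < t) \le t^j/j!$. Since $j^j/j! \le \e^j$, for $x \ge 2\e$ we get
\begin{equation}\label{eq:union}
\P\left(\sup_{j \ge 2} \frac{j}{T_j} > x\right) \le \sum_{j \ge 2} \frac{(j/x)^j}{j!} \le \sum_{j \ge 2} \left(\frac{\e}{x}\right)^j \le \frac{2\e^2}{x^2}.
\end{equation}
Integrating gives $C_k \le C_2 \le 2\e + \int_{2\e}^\infty 2\e^2 x^{-2} \dd x = 3\e$. Finally, $j/T_j \to 1$ almost surely by the strong law of large numbers, so $C_k \to 1$ by dominated convergence.
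\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The crude number $3\e$ serves only to show finiteness. The constant in the FDR bound is $C_k$ itself.

\subsection{Attaining and evaluating the constant}
\label{sec:constant}

Theorem~\ref{thm:optimal} rests on a construction from \cite{dsz}. The true null $p$-values are uniform and the false null $p$-values are zero. The procedure rejects the $j$ smallest true nulls, for a $j$ that makes $j/U_{(j)}$ large, and adds just enough false nulls to be compliant. If $j$ is confined to a fixed finite range, Fatou's lemma suffices for the analysis. The full proof is in Appendix~\ref{sec:appendix}.

For practical use one also needs the value of $C_k$. The following formulas, which are proved in the same appendix, determine it for every $k \ge 2$.

\begin{proposition}\label{prop:value}
We have
\[
C_2 = 2 - \frac1{\e} + \int_0^1 \frac{1 - \e^{-a}}{a} \dd a
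\]
and, for $k \ge 2$,
\[
C_k - C_{k+1} = \frac{k^k}{k!} \int_0^1 (1-a)\, a^{k-2} \e^{-ka} \dd a.
\]
\end{proposition}

For $k = 2, 3, 4$ the differences are $(1 + \e^{-2})/2$, $(1 + 5\e^{-3})/6$, and $(1 + 19\e^{-4})/12$. To four decimals,
\[
C_2 = 2.4287, \qquad C_3 = 1.8611, \qquad C_4 = 1.6529, \qquad C_5 = 1.5406.
\]
The corresponding Monte Carlo estimates in \cite{dsz} are $2.41$, $1.85$, $1.65$, and $1.54$.

\section{FDR Control of PrivateBHq}
\label{sec:private}

For completeness, we show how Theorem~\ref{thm:main} yields the guarantee for which it was designed \cite[Theorem 5]{dsz}. The deduction is that of \cite{dsz}.

PrivateBHq has a truncation level $\nu$, a noise scale $\lambda > 0$, and a number $m' \le m$ of rounds. It selects distinct indices $i_1, \ldots, i_{m'}$ by repeated noisy minimization and computes
\[
\tilde\theta_l = \log\max\{\nu, p_{i_l}\} + Z_l, \qquad l = 1, \ldots, m',
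\]
where each $Z_l$ has the Laplace density $\e^{-|z|/\lambda}/(2\lambda)$. It then runs the step-up procedure on these values with the cutoffs
\[
\gamma_j = \log\frac{qj}{m} - \lambda \log\frac{6m'}{q}.
\]
In particular, $\tilde\theta_l \le \gamma_R$ whenever $i_l$ is rejected. The selection rule and the size of $\lambda$ matter for privacy, which we do not revisit, but they play no part in the next bound.

\begin{corollary}
Under IWN, PrivateBHq has $\fdr_k \le (C_k \pi_0 + 1/12)q \le (C_k + 0.1)q$ for all $k \ge 2$.
\end{corollary}

\begin{proof}
Let $B$ be the event that $Z_l < -\lambda\log(6m'/q)$ for some $l$. A union bound gives $\P(B) \le m' \cdot q/(12m') = q/12$. Outside $B$, every rejected index satisfies
\[
\log p_{i_l} \le \gamma_R - Z_l \le \log(qR/m).
\]
The procedure that rejects nothing on $B$ and agrees with PrivateBHq elsewhere is therefore compliant, and Theorem~\ref{thm:main} applies to it. The values of $\fdp_k$ for the two procedures differ by at most $\mathbf{1}_B$.
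\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof above separates the two assertions in Theorem~\ref{thm:main}: a rescaling identifies the constant, and a union bound shows that it is finite. Each half gives a little more than was needed.

First, $h(U)/n = \E[h(GU) \mid U]$. Jensen's inequality therefore extends the theorem to every nondecreasing convex $\varphi \colon [0,\infty) \to [0,\infty)$:
\[
\E \varphi(\fdp_k) \le \E \varphi\left(\pi_0 q \sup_{j \ge k} \frac{j}{T_j}\right).
\]

Second, the union bound does not require independence. Suppose only that any $j$ of the $n$ true null $p$-values are all at most $t$ with probability at most $t^j$, for every $j$ and $t$. As in \cite{crw}, we then have
\[
\P\left(p^0_{(j)} \le \frac{j}{nx}\right) \le \binom{n}{j}\left(\frac{j}{nx}\right)^j \le \left(\frac{\e}{x}\right)^j.
\]
The tail bound in \eqref{eq:union} thus holds for $h(p^0)/n$, and every compliant procedure has $\fdr_k \le 3\e\,\pi_0 q$ for $k \ge 2$. We do not know the optimal constant under this weaker assumption.

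{\small
\begin{thebibliography}{99}

\bibitem{bh}
Y.~Benjamini and Y.~Hochberg.
Controlling the false discovery rate: a practical and powerful approach to multiple testing.
\emph{J. Roy. Statist. Soc. Ser. B}, 57:289--300, 1995.

\bibitem{by}
Y.~Benjamini and D.~Yekutieli.
The control of the false discovery rate in multiple testing under dependency.
\emph{Ann. Statist.}, 29:1165--1188, 2001.

\bibitem{br}
G.~Blanchard and E.~Roquain.
Two simple sufficient conditions for FDR control.
\emph{Electron. J. Stat.}, 2:963--992, 2008.

\bibitem{crw}
Z.~Chi, A.~Ramdas, and R.~Wang.
Multiple testing under negative dependence.
arXiv:2212.09706, 2022.

\bibitem{dsz15}
C.~Dwork, W.~Su, and L.~Zhang.
Private false discovery rate control.
arXiv:1511.03803, 2015.

\bibitem{dsz}
C.~Dwork, W.~J. Su, and L.~Zhang.
Differentially private false discovery rate control.
arXiv:1807.04209, 2018.

\bibitem{fr}
H.~Finner and M.~Roters.
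Multiple hypotheses testing and expected number of type I errors.
\emph{Ann. Statist.}, 30:220--238, 2002.

\bibitem{pyke59}
R.~Pyke.
The supremum and infimum of the Poisson process.
\emph{Ann. Math. Statist.}, 30:568--576, 1959.

\bibitem{pyke65}
R.~Pyke.
Spacings.
\emph{J. Roy. Statist. Soc. Ser. B}, 27:395--449, 1965.

\bibitem{sarkar}
S.~K. Sarkar.
Stepup procedures controlling generalized FWER and generalized FDR.
\emph{Ann. Statist.}, 35:2405--2420, 2007.

\bibitem{sarkarguo}
S.~K. Sarkar and W.~Guo.
On a generalized false discovery rate.
\emph{Ann. Statist.}, 37:1545--1565, 2009.

\bibitem{simes}
R.~J. Simes.
An improved Bonferroni procedure for multiple tests of significance.
\emph{Biometrika}, 73:751--754, 1986.

\bibitem{su}
W.~J. Su.
The FDR-linking theorem.
arXiv:1812.08965, 2018.

\end{thebibliography}
}

\appendix
\section{Proofs}
\label{sec:appendix}

Here we prove the two results discussed in Section~\ref{sec:constant}. Neither is used for Theorem~\ref{thm:main}.

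\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By monotone convergence, choose $J \ge k$ with $\E[\max_{k \le j \le J} j/T_j] > C$, and let $j^\star$ be the smallest index attaining this maximum. By monotone convergence again, every small enough $q$ satisfies
\begin{equation}\label{eq:smallq}
\E\left[\frac{j^\star}{T_{j^\star} + qJ}\right] > C.
\end{equation}
Fix such a $q$. Put $n = m - \lfloor \sqrt{m} \rfloor$, where $m$ is large enough that $n \ge J$. Let the true null $p$-values be $T_1/T_{n+1}, \ldots, T_n/T_{n+1}$ in uniformly random order. By \eqref{eq:rep}, they are independent and uniform. Set the other $m - n$ $p$-values to zero, and let
\[
r = \max\left\{j^\star, \left\lceil \frac{m T_{j^\star}}{q T_{n+1}} \right\rceil\right\} \le J + \frac{m T_{j^\star}}{q T_{n+1}}.
\]
Both $j^\star$ and $r$ are functions of the $p$-values. If $r - j^\star \le m - n$, reject the $j^\star$ smallest positive $p$-values and $r - j^\star$ of the zeros. Otherwise, reject nothing. This procedure is compliant because $T_{j^\star}/T_{n+1} \le qr/m$.

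As $m \to \infty$, we have $m/T_{n+1} \to 1$ almost surely, so $r$ stays bounded while $m - n \to \infty$. Hence, almost surely, $V = j^\star \ge k$ and $R = r$ for all large $m$, and
\[
\liminf_{m \to \infty} \frac{\fdp_k}{q} \ge \frac{j^\star}{T_{j^\star} + qJ}.
\]
Fatou's lemma and \eqref{eq:smallq} give $\liminf_{m \to \infty} \fdr_k/q > C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
We decompose according to the last crossing of a line. Crossing probabilities of this kind are classical; see \cite{pyke59} for the Poisson process and \cite{fr} for the number of BHq rejections.

Let $L_k = \inf_{j \ge k} T_j/j$, which lies in $(0,1]$ almost surely by the strong law. Simes' theorem \cite{simes} states that $\min_{1 \le j \le n} nU_{(j)}/j$ is uniform on $(0,1)$ for every $n$. By \eqref{eq:rep}, $\min_{j \le n} T_j/j$ is distributed as this uniform variable times $G/n$, and $G/n \to 1$ in probability. Letting $n \to \infty$ shows that $L_1$ is uniform, a fact also noted in \cite{su}.

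For $0 < a < 1$, let $A_k(a)$ be the event that $T_j > aj$ for all $j \ge k$. Since
\[
\{L_k > a\} \subseteq A_k(a) \subseteq \{L_k \ge a\},
\]
we have $\P(A_1(a)) = 1 - a$, and $\P(A_k(a)) = \P(L_k > a)$ for all but countably many $a$. Taking expectations in $1/L_k = 1 + \int_{L_k}^1 a^{-2} \dd a$ gives
\begin{equation}\label{eq:layer}
C_k = 1 + \int_0^1 \frac{1 - \P(A_k(a))}{a^2} \dd a.
\end{equation}

View the $T_j$ as the points of a Poisson process of rate 1. We have $A_k(a) \subseteq A_{k+1}(a)$. The difference of these events occurs exactly when $[0, ak]$ contains $k$ points and, for every $i \ge 1$, the $i$th point after $ak$ exceeds $ak + ai$. The process after time $ak$ is an independent copy of the original one, so for $k \ge 1$,
\begin{equation}\label{eq:last}
\P(A_{k+1}(a)) - \P(A_k(a)) = \frac{(ak)^k \e^{-ak}}{k!}\, (1 - a).
\end{equation}
Taking $k = 1$ gives $1 - \P(A_2(a)) = a - a(1-a)\e^{-a}$. The integrand in \eqref{eq:layer} for $C_2$ is thus $(1 - \e^{-a})/a + \e^{-a}$, which proves the first formula. For $k \ge 2$, the second formula follows by subtracting \eqref{eq:layer} at $k+1$ from \eqref{eq:layer} at $k$ and inserting \eqref{eq:last}.
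\end{proof}

\end{document}
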